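\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mbT}{\mathbb{T}}
\newcommand{\mfg}{\mathfrak{g}}
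\newcommand{\mfs}{\mathfrak{s}}

\begin{document}

\title[Dormant opers and the Verschiebung in arbitrary rank]{Dormant opers of higher level and the degree of \\ the generalized Verschiebung in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<n<p$ and $g>1$, and let $D$ be the generic degree of the generalized Verschiebung map for rank $n$ stable bundles on a general curve of genus $g$ in characteristic $p$. We prove that the generic degree of the moduli stack of dormant $\PGL_n$-opers of level $N$ over the moduli stack of curves is asymptotic to a positive constant times $D^N$. This settles, for all such $(n,p,g)$, a conjecture of Wakabayashi that Kondo and Wakabayashi proved for $n=2$. We also show that their exact formula in rank two is false in rank four. The main step is the theorem that, on the generic curve, every stable bundle in a dense open set independent of $N$ has almost $D^N$ descents along the $N$-th Frobenius morphism.
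\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Two counting problems}
Let $k$ be an algebraically closed field of characteristic $p$, and fix integers $g>1$ and $1<n<p$. For a smooth projective curve $X$ of genus $g$, let $SU^n_X$ be the moduli space of rank $n$ stable bundles with trivial determinant. Pull-back along the $N$-th relative Frobenius $X\to X^{(N)}$ defines the {\bf generalized Verschiebung map}
\[
\Ver^n_N : SU^n_{X^{(N)}}\dashrightarrow SU^n_X .
\]
We write $D:=\deg(\Ver^n_1)$ for its generic degree when $N=1$ and $X$ is general.

The second problem is to count dormant $\PGL_n$-opers of level $N$. Wakabayashi constructed their moduli stack, which is of finite type and has a projection $\Pi_{n,N}$ to $\overline{\mcM}_g$ (cf.~\cite[Theorem B]{Wak2}). We use the usual generic degree $\deg(\Pi_{n,N})$, to which only the components that are dominant and generically finite over $\overline{\mcM}_g$ contribute. In other words, it is the sum of the lengths of the geometric generic fiber at its isolated points. Wakabayashi's conjecture (cf.~\cite[Conjecture 10.29]{Wak2}, \cite[Remark 4.12]{KW}) is that
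\begin{equation}\label{conj}
D=\lim_{N\to\infty}\deg(\Pi_{n,N})^{1/N}.
\end{equation}

The number $D$ was computed for $(n,g)=(2,2)$ in \cite{Oss} and \cite{LP}, and bounded for $n=2$ in \cite{HW}. The number $\deg(\Pi_{n,1})$ is studied in \cite{Moc}, \cite{JP}, and \cite{Wak1}. Kondo and Wakabayashi \cite[Theorem A]{KW} proved \eqref{conj} for $n=2$ by establishing in that case the equality
\begin{equation}\label{exact}
\deg(\Pi_{n,N})=\deg(\Pi_{n,1})\cdot D^{N-1}.
\end{equation}
Zhang \cite{Zha} then deduced a closed formula for $D$ in rank two. The proof of \eqref{exact} rests on the generic \'etaleness of $\Pi_{2,N}$ and on the very stability of the bundles to which dormant opers descend. To our knowledge, no case of \eqref{conj} with $n>2$ has been proved.

\subsection{Comparison in arbitrary rank}
Our main result proves the conjecture in the whole range $1<n<p$, in a sharper form.

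\begin{intthm}[cf. Section \ref{SSA}]\label{ThA}
Let $g>1$ and $1<n<p$. The sequence $\deg(\Pi_{n,N})/D^{N-1}$ is non-increasing, and its limit $c=c(n,p,g)$ is positive. Thus
\[
c\cdot D^{N-1}\leq \deg(\Pi_{n,N})\leq \deg(\Pi_{n,1})\cdot D^{N-1}\qquad (N\geq 1),
\]
and \eqref{conj} holds. With a possibly smaller positive constant, the lower bound holds even if the isolated points of the generic fiber are counted without multiplicity.
\end{intthm}

One cannot replace this asymptotic formula by \eqref{exact}.

\begin{intthm}[cf. Section \ref{SSB}]\label{ThB}
Let $n=4$, $p\geq 5$, and $g>1$. Then $\deg(\Pi_{4,N+1})<D\cdot\deg(\Pi_{4,N})$ for every $N\geq 1$. In particular, \eqref{exact} fails for every $N\geq 2$.
\end{intthm}

The source of the failure is that a symplectic bundle of rank four is never very stable, so \cite[Lemma 4.6]{KW} does not extend to that rank. For $n>2$ we do not compute $c$, and we do not decide whether the generic fiber of $\Pi_{n,N}$ can have components of positive dimension. Whenever that fiber is finite, $\deg(\Pi_{n,N})$ is its total length.

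\subsection{Iterated Frobenius descents}
The following result takes the place of very stability. Its point is that the open set does not depend on $N$.

\begin{intthm}[cf. Section \ref{SSC}]\label{ThC}
Let $X$ be the geometric generic curve of genus $g$. For every $\epsilon>0$ there is a dense open subset $O\subseteq SU^n_X$ such that, for all $V\in O$ and all $N\geq 1$, the fiber of $\Ver^n_N$ over $V$ contains at least $(1-\epsilon)D^N$ points at which $\Ver^n_N$ is \'etale.
\end{intthm}

We outline the proofs. A first-order deformation of $X$ does not move $X^{(1)}$, so each Frobenius descent of a bundle $V$ prescribes a deformation of $V$. If all the descents lie on a geometrically reduced subvariety, then the differences of these deformations are tangent to its image (Section \ref{S2}). A computation near the trivial bundle shows that the differences span the tangent space for general $V$ (Section \ref{S3}). Consequently, iterated descents escape from every proper subvariety at an exponential rate (Section \ref{S4}). Finally, a Mumford curve provides a tower of dormant opers from which the open set $O$ can be reached (Section \ref{S5}).

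Several ideas are borrowed. Differentiating with respect to the base field to control Frobenius images is familiar from diophantine geometry in characteristic $p$ (cf.~\cite{BV}). Zariski closures of sequences of Frobenius descents were used by Esnault and Mehta \cite{EM}. The tower on a Mumford curve is Gieseker's \cite{Gie}.

\subsection{Notation and Conventions}
Let $K$ be a separable closure of the function field of an irreducible \'etale chart of $\mcM_g$. From now on $X$ is the generic curve over $K$, with canonical sheaf $\Omega$ and tangent sheaf $\mcT_X$. It is ordinary, and the Kodaira--Spencer map $\mathrm{Der}(K/k)\to H^1(X,\mcT_X)$ is bijective. The letter $L$ denotes an algebraically closed extension of $K$; base change to $L$ is often omitted from the notation. Closed points of a $K$-variety are identified with $\Kb$-points, and closed subsets carry their reduced structure over $K$.

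We write $F$ for relative Frobenius morphisms of curves. The curve $X^{(N)}_{\Kb}$ is the base change of $X_{\Kb}$ along an automorphism of $\Kb$, so statements about the latter apply to the former. Bundles classified by our moduli spaces have trivialized determinant. We write $\ad V$ for the sheaf of trace-free endomorphisms of $V$, and $\mfg:=\mathfrak{sl}_n$. A connection is {\bf dormant} if its $p$-curvature vanishes.

\section{Generalized Verschiebung maps and dormant opers}\label{S2}

This section describes dormant opers of higher level as iterated preimages under the Verschiebung, and proves two lemmas on the images of subvarieties.

\subsection{Fibers of the Verschiebung}
Put $M:=SU^n_X$. It is a smooth, geometrically irreducible, quasi-projective $K$-variety with $T_VM=H^1(X,\ad V)$, and $M^{(N)}=SU^n_{X^{(N)}}$. We regard $\Ver:=\Ver^n_1$ as a morphism on the open set $\Dom(\Ver)\subseteq M^{(1)}$ of bundles with stable pull-back. Let $U\subseteq\Dom(\Ver)$ be its \'etale locus, i.e., the locus where $F^*:H^1(\ad E)\to H^1(\ad F^*E)$ is bijective. It is nonempty (cf.~\cite[Corollary 2.1.1]{MS}). For $V\in M(\Kb)$, let $\ell(V)$ be the sum of the lengths of $\Ver^{-1}(V)$ at its isolated points.

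\begin{lemma}\label{Lfin}
The map $\Ver$ is flat at the isolated points of its fibers, and $\ell(V)\leq D$. The equality $\ell(V)=D$ defines an open subset $M^{\mathrm{fin}}\subseteq M$, over which $\Ver$ is finite.
\end{lemma}

\begin{proof}
We work over $\Kb$. Flatness holds because source and target are smooth of the same dimension. By Zariski's main theorem, the quasi-finite locus $Q$ of $\Ver$ is open in the normalization $\widetilde M$ of $M$ in the function field of $M^{(1)}$. Over the completed local ring at $V$, the scheme $\widetilde M$ splits into local pieces whose ranks are positive and add up to $D$. The pieces at points of $Q$ have total rank $\ell(V)$. Hence $\ell(V)\leq D$, with equality exactly outside the closed image of $\widetilde M\setminus Q$. Over $M^{\mathrm{fin}}$ the dense open set $Q$ is finite, hence closed in $\Dom(\Ver)$, hence equal to it.
\end{proof}

The relative Frobenius $F_{M/K}:M\to M^{(1)}$ is a finite homeomorphism, and we use it to identify the underlying spaces of all the $M^{(N)}$. Define
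\[
f:=\Ver\circ F_{M/K}:\ \Dom(f):=F_{M/K}^{-1}(U)\longrightarrow M.
\]
This map is open and quasi-finite. For a closed point $x$, the set $f^{-N}(x)$ is the set of points over $x$ at which $\Ver^n_N$ is \'etale. For a closed subset $Z\subseteq M$, we write $f_*Z$ for the closure of $f(Z\cap\Dom(f))$.

\subsection{Dormant opers of higher level}
Fix a theta characteristic $\Theta$. By an {\bf oper} of rank $n$ we mean an $\SL_n$-bundle $V$ with connection that contains a line subbundle isomorphic to $\Theta^{\otimes(n-1)}$ for which $\mathcal{D}_{\leq n-1}\otimes\Theta^{\otimes(n-1)}\to V$ is an isomorphism. Every nonzero proper horizontal subbundle of an oper has negative degree. Since $n<p$, the $(n-1)$-st symmetric power of an oper of rank $2$ is an oper of rank $n$.

Let $\Op_N$ be the fiber of $\Pi_{n,N}$ over $X_{\Kb}$. Differential operators of order less than $p$ do not depend on the level. Hence \cite[Theorem 5.19]{Wak2} and Cartier descent of higher level \cite[Corollary 3.2.4]{LSQ} identify $\Op_N$, for any choice of $\Theta$, with the moduli scheme of bundles on $X^{(N)}$ whose pull-back to $X$ is an oper for the canonical connection (cf.~\cite[Proposition 4.3]{KW} for $n=2$). These bundles are stable, and
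\[
\Op_{N+1}=\Op_N\times_{M^{(N)}}\Dom(\Ver)^{(N)} .
\]
The scheme $\Op_1$ is finite (cf.~\cite[Corollary 6.1.6]{JP}, \cite{Wak1}). Moreover, $\Pi_{2,1}$ is finite, faithfully flat, and generically \'etale (cf.~\cite[Chapter II, Theorem 2.8]{Moc}).

By Lemma \ref{Lfin} and the openness of flat maps, a point of $\Op_{N+1}$ is isolated if and only if it is isolated in its fiber over $\Op_N$ and its image in $\Op_N$ is isolated. Flatness also gives
\begin{equation}\label{upper}
\deg(\Pi_{n,N+1})=\sum_{y\in\Op_N\ \mathrm{isolated}}\mathrm{length}(\mcO_{\Op_N,y})\cdot\ell(y)\ \leq\ D\cdot\deg(\Pi_{n,N}).
\end{equation}

\subsection{Images of subvarieties}
Let $V\in M(L)$, and let $E_0,\dots,E_s\in U(L)$ be preimages of $V$, with canonical connections $\nabla_0,\dots,\nabla_s$ on $V$. Then $\nabla_i-\nabla_0\in H^0(\Omega\otimes\ad V)$. We denote by
\[
\Sigma(E_0,\dots,E_s)\subseteq H^1(\ad V)=T_VM
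\]
the span of the products $(\nabla_i-\nabla_0)\cdot\mu$ with $\mu\in H^1(\mcT_X)$. Its dimension is lower semicontinuous on the $(s+1)$-fold fiber product of $U$ over $M$.

\begin{lemma}\label{Ltan}
Let $Z\subseteq M$ be closed and geometrically reduced. If all the $E_i$ lie in $Z^{(1)}$, then $\Sigma(E_0,\dots,E_s)\subseteq T_V(f_*Z)$.
\end{lemma}

\begin{proof}
Let $\delta\in\mathrm{Der}(K/k)$ have Kodaira--Spencer class $\mu$. A subscript $\delta$ will denote base change along $K\to L[\varepsilon]/(\varepsilon^2)$, $a\mapsto a+\delta(a)\varepsilon$. Since $\delta$ kills $p$-th powers, $X^{(1)}_\delta$ and $Z^{(1)}_\delta\subseteq M^{(1)}_\delta$ are canonically constant deformations. So each $E_i$ extends constantly to a section of $Z^{(1)}_\delta$. As $Z^{(1)}$ is reduced, $\Ver$ maps $Z^{(1)}\cap U$ scheme-theoretically into $f_*Z$. We obtain sections of $(f_*Z)_\delta$ lifting $V$, and any two of them differ by an element of $T_V(f_*Z)$.

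The curve $X_\delta$ is glued from constant deformations of affine open sets by $1+\varepsilon\mu_{ab}$, where $(\mu_{ab})$ is a cocycle representing $\mu$. The pull-back to $X_\delta$ of the constant deformation of $E_i$ is then glued by $1+\varepsilon\nabla_i(\mu_{ab})$. Hence the $i$-th and $0$-th sections differ by $(\nabla_i-\nabla_0)\cdot\mu$.
\end{proof}

Fix a projective embedding of $M$ over $K$. For $Z\subseteq M$ closed, let $\deg Z$ be the sum of the degrees, as $K$-schemes, of the closures of its irreducible components.

\begin{lemma}\label{Lsep}
If $2^e\geq\deg Z$, then $f_*^eZ$ is geometrically reduced. In particular, a closed subset $Z$ with $f_*Z=Z$ is geometrically reduced.
\end{lemma}

\begin{proof}
We may assume that $Z$ is irreducible. Put $Z_i:=(Z^{(i)})_{\mathrm{red}}\subseteq M^{(i)}$. If $Z_i$ is geometrically reduced, so is $Z_{i+1}$. If not, then $Z_i^{(1)}$ is generically nonreduced by MacLane's criterion, and $\deg Z_{i+1}\leq\frac12\deg Z_i$. Hence $Z_e$ is geometrically reduced. So is $f_*^eZ$, which is either empty or the closure of the image of $Z_e$ under $\Ver^n_e$.
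\end{proof}

\section{Dormant connections near the trivial bundle}\label{S3}

In this section we find bundles for which the space $\Sigma$ is as large as possible. They arise as deformations of the trivial bundle.

\subsection{Line bundles of $p$-power order}
The next lemma belongs to the theory of Raynaud's theta divisor. Its proof combines degeneration and monodromy, as Tong does in \cite{Ton}.

\begin{lemma}\label{Ltor}
For every line bundle $\tau$ of $p$-power order on $X^{(1)}_{\Kb}$, the map $F^*:H^1(\tau)\to H^1(F^*\tau)$ is injective.
\end{lemma}

\begin{proof}
For trivial $\tau$ this is ordinarity. The monodromy group of the \'etale $p$-adic Tate module of the generic Jacobian is $\mathrm{GL}_g(\mathbb{Z}_p)$ (cf.~\cite{Eke}, \cite[Proposition 4.8]{AP}). It therefore suffices to treat one $\tau$ of each order $p^m>1$.

Choose a stable curve over $k[\![t]\!]$ whose generic fiber is generic in moduli and whose special fiber is the union of an ordinary elliptic curve and an ordinary curve $C$ of genus $g-1$. On the twist of the special fiber, take $\tau_0$ of order $p^m$ and trivial on $C^{(1)}$. After a finite base change, it lifts to a line bundle $\tau$ of order $p^m$. We have $H^0(\tau_0)=0$, so $H^1(\tau)$ is free and $H^1(\tau_0)\cong H^1(C^{(1)},\mcO)$. The module $H^1(F^*\tau)$ is also free, because $F^*\tau$ is trivial if $m=1$ and $H^0(F^*\tau_0)=0$ if $m>1$. The map $F^*$ between these free modules is injective on the special fiber, since $C$ is ordinary. Hence it is injective on the generic fiber.
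\end{proof}

\subsection{Lifting dormant connections}
Fix $x_0\in X(K)$, taken to be a Weierstrass point if $g=2$. Let $B$ be the moduli space of semistable $\SL_n$-bundles on $X$ with a frame at $x_0$. It is smooth and irreducible, and its stable locus is a $\PGL_n$-torsor over $M$. Its tangent space at a framed bundle $V$ sits in an exact sequence
\begin{equation}\label{TB}
0\to\mfg/H^0(\ad V)\to T_VB\to H^1(\ad V)\to 0,
\end{equation}
whose first term is tangent to the orbit under change of frame. At the trivial bundle $o$ we get $T_oB=\mfg\otimes H$, where $H:=H^1(X,\mcO_X)$. Frobenius pull-back defines an equivariant rational map $\Ver^{\square}:B^{(1)}\dashrightarrow B$.

If $g=2$, let $\sigma$ be the hyperelliptic involution and put $j(V):=\sigma^*V^\vee$. This involution acts on $M$ and $B$ and commutes with Frobenius pull-back. Since $\sigma$ acts by $-1$ on $H$ and on $H^0(\Omega)$, the involution $j$ acts by transposition on $T_oB$ and on the matrices $\Phi$ of connections $d+\Phi$ on $o$. It fixes the isomorphism class of every line bundle of degree $0$.

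Let $\iota$ denote either the identity or, if $g=2$, the involution $j$. As $p$ is odd, the fixed loci $M^\iota$ and $B^\iota$ are smooth, and $U^\iota\to M^\iota$ is \'etale.

\begin{defi}
A point $z\in M^\iota$, not necessarily closed, is {\bf $\iota$-persistent} if $f^{-N}(z)$ meets $M^\iota$ for every $N$. It is {\bf $\iota$-spanning} if some geometric point $V$ over $z$ has $\iota$-persistent preimages $E_0,\dots,E_s$ in $U^\iota$ with $\dim\Sigma(E_0,\dots,E_s)\geq\dim T_VM^\iota$.
\end{defi}

Since $f$ restricts to an open map on $M^\iota$, every generization in $M^\iota$ of an $\iota$-persistent point is $\iota$-persistent.

A form $\omega\in H^0(X_L,\Omega)$ is {\bf logarithmic} if $d+\omega$ is dormant. By ordinarity, these forms constitute an $\mathbb{F}_p$-structure on $H^0(\Omega)$, and Cartier descent identifies them with the $p$-torsion line bundles on $X^{(1)}$. For matrices $\Xi$ and $\Phi$ with entries in $H$ and $H^0(\Omega)$, respectively, we use the Serre pairing to define the scalar matrices $\Xi(\omega)$ and $[\Xi,\Phi]$ and the scalar $\tr(\Xi\Phi)$.

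\begin{defi}
We say that $\Phi\in\mfg\otimes H^0(\Omega)$ is {\bf adapted} to $\Xi\in\mathfrak{gl}_n\otimes H$ if it is conjugate to a diagonal matrix of logarithmic forms and is a nondegenerate critical point of the function $\tr(\Xi\,\cdot)$ on its conjugacy class.
\end{defi}

The condition of being critical is $[\Xi,\Phi]=0$. The matrix $\Phi=0$ is always adapted. If $\omega$ is logarithmic, $\Xi(\omega)$ has $n$ distinct eigenvalues, and $P$ is one of its eigenprojectors, then
\begin{equation}\label{proj}
\Phi=(P-\tfrac1n)\,\omega
\end{equation}
is adapted, because the Hessian determinant is, up to sign, a product of differences of eigenvalues.

\begin{prop}\label{Plift}
Let $V:\operatorname{Spec}L[\![t]\!]\to B^\iota$ be an arc through $o$ with tangent vector $\Xi$ and stable generic fiber. Let $\Phi$ be adapted to $\Xi$ and fixed by $\iota$. Then $d+\Phi$ extends to a dormant connection $\nabla_\Phi$ on $V$ such that the generic fiber of its Cartier descent lies in $U^\iota$ and is $\iota$-persistent.
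\end{prop}

\begin{proof}
Let $\omega_1,\dots,\omega_n$ be the eigenvalues of $\Phi$, and let $G=\bigoplus\tau_a$ be the descent of $d+\Phi$. The conjugacy class $\mcC$ of $\Phi$ is the orbit in $B^{(1)}$ formed by the frames of $G$, and $\Ver^\square$ contracts it to $o$. By \eqref{TB}, the induced map from the normal space of $\mcC$ at $\Phi$ to $T_oB$ is
\[
F^*:H^1(\ad G)\to\mfg\otimes H .
\]
It is injective by Lemma \ref{Ltor}. The image of $H^1(\tau_a\otimes\tau_b^{-1})$ in $H$ is killed by $d+\omega_a-\omega_b$, so it lies in $(\omega_a-\omega_b)^\perp$. The two spaces have the same dimension and thus coincide. The normal bundle of $\mcC$ is therefore identified with
\[
\{(\Phi',\Xi')\in\mcC\times(\mfg\otimes H)\mid[\Xi',\Phi']=0\}.
\]
Adaptedness says that its projection to $\mfg\otimes H$ is \'etale at $(\Phi,\Xi)$.

Consider the deformations to the normal cone of $\mcC\subseteq B^{(1)}$ and of $o\in B$, which are smooth over the $t$-line. The map between them induced by $\Ver^\square$ is the above projection at $t=0$, so it is \'etale at $(\Phi,\Xi)$. The arc $V$ gives a section of the target through $\Xi$. By Hensel's lemma, this section lifts uniquely through $(\Phi,\Xi)$. We obtain an arc $E$ in $B^{(1)}$ through $\Phi$ with $F^*E=V$. It is $\iota$-fixed by uniqueness, and $\Ver^\square$ is \'etale at its generic point. This gives $\nabla_\Phi$ and shows that the generic fiber of $E$ lies in $U^\iota$.

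For persistence, choose line bundles $\tau'_a$ of $p$-power order on $X^{(2)}$ with $F^*\tau'_a=\tau_a$, and with $\tau'_a=\tau'_b$ whenever $\tau_a=\tau_b$. As $p\nmid n$, we can make their product trivial by a common $p$-torsion twist. Put $G':=\bigoplus\tau'_a$. Pull-back identifies the automorphism groups of $G'$ and $G$, and it is bijective on $H^1(\ad)$ by Lemma \ref{Ltor}. So $\Ver^\square$ is \'etale along the orbit of frames of $G'$ and maps it isomorphically onto $\mcC$. That orbit is $\iota$-stable. Hence $E$ has a unique lift through it, which is $\iota$-fixed. This step can be repeated indefinitely.
\end{proof}

\subsection{Symmetric powers}
Let $\rho=\Sym^{n-1}:\SL_2\to\SL_n$, written in a basis for which it commutes with transposition. The symmetric power of a general rank $2$ bundle is stable, since this is so for descents of dormant opers. Thus $\rho$ defines a rational map $SU^2_X\dashrightarrow M$. We denote by
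\[
\zeta\in M
\]
the image of the generic point.

\begin{prop}\label{Pspan}
Let $\iota=\mathrm{id}$ if $g\geq3$, and $\iota=j$ if $g=2$. Let $B_0$ be the component of $B^\iota$ through $o$. Then $\zeta$ lies in the image of $B_0$ and is $\iota$-spanning.
\end{prop}

\begin{proof}
Let $\mfs$ be $\mathfrak{sl}_2$ if $g\geq 3$, and the plane of symmetric matrices in $\mathfrak{sl}_2$ if $g=2$. Let $B'_0$ be the analogue of $B_0$ in rank $2$; its tangent space at $o$ is $\mfs\otimes H$. We first check that $B'_0$ dominates $SU^2_X$. This is clear if $g\geq3$. If $g=2$, a general pair in $\mathfrak{sl}_2$ becomes a pair of symmetric matrices once its commutator is conjugated to an antisymmetric matrix. So the closure of $\SL_2\cdot B'_0$ has tangent cone $\mathfrak{sl}_2\otimes H$ at $o$, and hence has full dimension.

Choose a general $\Xi'\in\mfs\otimes H$ and a Zariski dense arc in $B'_0$ with tangent vector $\Xi'$. Its image $V$ under $\rho$ is an arc in $B_0$ whose generic fiber lies over $\zeta$, with tangent vector $\Xi=d\rho(\Xi')$. For every nonzero logarithmic $\omega$, the element $\Xi'(\omega)$ is not nilpotent, so $\Xi(\omega)$ has distinct eigenvalues. Let $R$ be the span of the eigenprojectors of all these $\Xi(\omega)$. It contains $\Xi(\omega)^m$ for $m<n$. A polynomial of degree less than $p$ is determined by its values at $\mathbb{F}_p$-points. Hence $R$ contains $d\rho(y)^m$ for all $y\in\mfs$, and so it contains all symmetrized monomials of degree less than $n$ in $d\rho(\mfs)$.

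Let $e_+,h,e_-$ be the images of the standard basis of $\mathfrak{sl}_2$. The eigenvalues of $h$ are distinct, and $e_\pm^a$ has nonzero entries at all $n-a$ places of its diagonal. If $g\geq3$, the Poincar\'e--Birkhoff--Witt theorem shows that $R$ contains $e_\pm^ah^b$ for $a+b<n$. Hence $R=\mathfrak{gl}_n$.

If $g=2$, then $d\rho(\mfs)$ is conjugate to $\langle e_+,e_-\rangle$. Both $e_+e_-$ and $e_-e_+$ are quadratic polynomials in $h$ with leading coefficient $-1/4$. So, for $a\geq b$ and $a+b<n$, the sum of all words with $a$ letters $e_\pm$ and $b$ letters $e_\mp$ equals $e_\pm^{a-b}q(h)$, where $q$ has degree $2b<n-(a-b)$ and leading coefficient $\binom{a+b}{a}(-1/4)^b\neq0$. These $n(n+1)/2$ sums are thus linearly independent. As $R$ consists of symmetric matrices, it is the space of all symmetric matrices.

Apply Proposition \ref{Plift} to $0$ and to the matrices \eqref{proj}. The classes $(\nabla_\Phi-\nabla_0)\cdot\mu$ in the $L[\![t]\!]$-module $H^1(\ad V)$ reduce to $\Phi\cdot\mu\in\mfg\otimes H$. Multiplication by $\omega\neq0$ maps $H^1(\mcT_X)$ onto $H$, so these reductions span $(\mfg\otimes H)^\iota$. By Nakayama's lemma, the projections of our classes generate the direct summand $H^1(\ad V)^\iota$. The generic fiber of this summand is the tangent space of $M^\iota$.
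\end{proof}

\subsection{The case of genus two}
When $g=2$, the connections used above are all fixed by $j$. To leave $M^j$ we need adapted matrices with non-proportional eigenvalues.

\begin{prop}\label{Ptwo}
If $g=2$, the image in $M$ of the generic point of $B_0$ is $\mathrm{id}$-spanning.
\end{prop}

\begin{proof}
For $n=2$, Proposition \ref{Pspan} gives $M^j=M$, and there is nothing more to prove. Let $n\geq3$, so that $p\geq5$. Choose logarithmic forms $\omega_1,\omega_2,\omega_3$ that span $H^0(\Omega)$ and have sum zero. Let $\mcC$ be the conjugacy class of $\diag(\omega_1,\omega_2,\omega_3,0,\dots,0)$, and let $\mbT\subseteq\PGL_n$ be the diagonal torus. Consider a diagonal matrix $\Xi_0=\diag(v_1,\dots,v_n)$ and a symmetric matrix $\xi$, both with entries in $H_{\Kb}$. We claim that, for general $(\Xi_0,\xi)$ and each three-element subset $I\subseteq\{1,\dots,n\}$, there is a $\mbT$-orbit in $\mcC$ with the following properties:
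\begin{itemize}
\item[(a)] its matrices vanish outside the $I\times I$ block, and all their off-diagonal entries in that block are nonzero;
\item[(b)] it is critical for $\tr(\Xi_0\,\cdot)$, with nondegenerate Hessian in the normal directions;
\item[(c)] the restriction of $\tr(\xi\,\cdot)$ to it has two nondegenerate critical points that differ by some $\diag(c_1,\dots,c_n)\in\mbT$ with $c_i^2\neq c_l^2$ for all $i\neq l$ in $I$.
\end{itemize}

{\it Step 1: the claim for $n=3$.} The torus acts freely on the open set defined by (a), and (b) asks for a nondegenerate critical point on the quotient. Nondegenerate critical points persist under deformation, so one example suffices. Choose $v_i$ with $\langle v_i,\omega_a\rangle=\delta_{ia}-\frac13$. Let $u_1,u_2,u_3$ be the columns of the symmetric orthogonal matrix
\[
\frac13\begin{pmatrix}-1&2&2\\2&-1&2\\2&2&-1\end{pmatrix},
\]
and put $Q_a:=u_au_a^{\mathrm t}$ and $\Phi:=\sum_aQ_a\omega_a$. For $\{i,l,m\}=\{1,2,3\}$ we have $\Phi_{il}=\frac23\omega_m$. This gives (a) and $[\Xi_0,\Phi]=0$.

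In the basis $(u_a)$, the matrix $\Phi$ is diagonal and $\Xi_0(\omega_i-\omega_l)$ has matrix $Q_i-Q_l$. Up to sign, the Hessian is therefore the linear map on off-diagonal matrices $z$ given by
\[
z\longmapsto\bigl([z,Q_i-Q_l]_{il}\bigr)_{i\neq l}=\tfrac23\bigl(z_{il}+z_{im}+z_{ml}\bigr)_{i\neq l}.
\]
This is $\frac23$ times the sum of the identity and the adjacency matrix of a hexagon. That sum has eigenvalues $3,2,2,0,0,-1$, so it has rank $4=\dim\mcC-\dim\mbT$. This proves (b).

Choose $\xi$ with zero diagonal and $\langle\xi_{il},\Phi_{il}\rangle=1$ for $i\neq l$. The function in (c) is then $(\sum c_i)(\sum c_i^{-1})-3$. The point $(1,1,1)$ is critical with quadratic term $\sum_{i<l}(c_i-c_l)^2$, which is nondegenerate modulo scalars as $p\geq5$. The point $(1,w,w^2)$, for $w$ a primitive cube root of unity, is also a nondegenerate critical point, because the two factors vanish there with independent differentials. This proves (c).

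{\it Step 2: the claim for $n>3$.} Place the orbit found for $(v_i)_{i\in I}$ in the $I\times I$ block. The Hessian acquires one additional block for each $l\notin I$. It pairs the $(I,l)$-entries with the $(l,I)$-entries through the $3\times3$ matrix $\pm(\Xi_0|_I-v_l)\Phi|_I$. The determinant of this matrix is a polynomial in $v_l$ with leading part $\pm\prod_a\langle v_l,\omega_a\rangle$, so it is nonzero for general $v_l$. The claim follows.

{\it Step 3: perturbation.} Fix a general $(\Xi_0,\xi)$. Put $\Xi:=\Xi_0+s\xi$, and let $L$ be an algebraic closure of $\Kb(\!(s)\!)$. By (b), we can solve the critical equations of $\tr(\Xi\,\cdot)$ in the directions normal to the orbit. What remains is a function on the orbit of the form $\mathrm{const}+s\tr(\xi\,\cdot)+O(s^2)$. So each critical point in (c) lifts to a matrix over $\Kb[\![s]\!]$ adapted to $\Xi$. Let $\Phi_1,\dots,\Phi_r$ be these matrices, for all $I$, together with the matrices \eqref{proj} for $\omega=\omega_1$. We show that $\psi=0$ is the only element of $\mfg\otimes H^0(X_L,\Omega)$ satisfying
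\begin{equation}\label{psi}
[\Xi,\psi]=0,\qquad \tr(\psi\Phi_\alpha)=0\ \text{ in }H^0(\Omega^{\otimes2})\quad(1\leq\alpha\leq r).
\end{equation}

These equations are linear with coefficients in $\Kb[\![s]\!]$, so it suffices to check this at $s=0$. The matrices \eqref{proj} force the diagonal of $\psi$ to vanish. Let $\eta_{il}=\eta_{li}$ span $(v_i-v_l)^\perp\subseteq H^0(\Omega)$. The first equation gives $\psi_{il}=b_{il}\eta_{il}$ for scalars $b_{il}$. Likewise, a critical point $\Phi$ as in (c) has $\Phi_{il}=a_{il}\eta_{il}$ with $a_{il}\neq0$ for $i\neq l$ in $I$. The three squares $\eta_{il}^2$ ($i<l$ in $I$) are linearly independent. Hence $\tr(\psi\Phi)=0$ gives $b_{il}a_{li}+b_{li}a_{il}=0$ for each pair. The ratio $a_{il}/a_{li}$ takes different values at the two points in (c), so $b_{il}=b_{li}=0$.

{\it Step 4.} Take a Zariski dense arc $V$ in $B_0$ over $L$ whose tangent vector is the trace-free part of $\Xi$. Apply Proposition \ref{Plift}, with $\iota=\mathrm{id}$, to $0,\Phi_1,\dots,\Phi_r$. Suppose that the resulting space $\Sigma$ is a proper subspace on the generic fiber. Serre duality gives a nonzero section of $\Omega\otimes\ad V$ whose product with each $\nabla_{\Phi_\alpha}-\nabla_0$ has trace zero. Rescale it to be integral over $L[\![t]\!]$ with nonzero reduction $\psi$. Since $\psi$ extends to first order, $[\Xi,\psi]=0$. Thus $\psi$ satisfies \eqref{psi}, a contradiction.
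\end{proof}

\section{Backward orbits of the generalized Verschiebung}\label{S4}

We now combine Lemmas \ref{Ltan} and \ref{Lsep} with the results of Section \ref{S3}, first to count iterated preimages and then to prove their density.

\subsection{Escape from subvarieties}\label{SSC}
By Propositions \ref{Pspan} and \ref{Ptwo}, $M$ has an $\mathrm{id}$-spanning point. Hence there is a dense open subset $A\subseteq M$ with the following properties:
\begin{itemize}
\item over $A$, the map $U\to M$ is finite \'etale of degree $D$;
\item for each $V\in A(\Kb)$, the $D$ preimages of $V$ satisfy $\Sigma=T_VM$;
\item on $f^{-1}(A)$, the map $f$ is given by forms of some degree $\lambda$ without common zero.
\end{itemize}
In particular, $D\geq2$. A {\bf chain} of length $N$ is a sequence of closed points $y_0,\dots,y_N$ with $y_i=f(y_{i-1})\in A$ for $1\leq i\leq N$. For $Z\subseteq M$ closed, put
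\[
\nu_N(Z):=D^{-N}\max_{x}\ \sharp\{\text{chains with }y_0\in Z\text{ and }y_N=x\}.
\]

\begin{prop}\label{Pdecay}
For each $r<\dim M$ there is an integer $b_r>0$ such that $\nu_N(Z)\leq2^{-m}$ whenever $m\geq1$, $\dim Z\leq r$, $\deg Z\leq2^m$, and $N\geq b_rm$.
\end{prop}

\begin{proof}
We use induction on $r$, starting from the empty set with $b_{-1}=1$. Choose positive integers $c$ and $c'$ such that $(1-1/D)^c\leq1/8$ and
\[
2^{c'm}\geq\max\bigl\{(2^m\lambda^{r(c+1)m})^2,\ cm\cdot8^m\bigr\}\qquad\text{for all }m\geq1 .
\]
Put $b_r:=c+1+c'b_{r-1}$. Since $Z$ has at most $2^m$ components, it suffices to prove $\nu_N(Z)\leq4^{-m}$ for irreducible $Z$.

Put $Z_i:=f_*^iZ$. Every chain starting in $Z$ has $y_i\in Z_i$, and we may assume that such a chain of length $N$ exists. Then, for $i\leq N$, the set $Z_i$ is irreducible of dimension $\dim Z$ and of degree at most $2^m\lambda^{ri}$. By Lemma \ref{Lsep}, it is geometrically reduced for $i\geq m$.

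For such $i$, the non-smooth locus of $Z_i$ lies in a closed set $S_i$ with $\dim S_i<r$ and $\deg S_i\leq(\deg Z_i)^2$. Indeed, a general linear projection defined over $K$ maps the closure of $Z_i$ finitely and birationally onto a hypersurface. We cut $Z_i$ by a nonzero partial derivative of the equation of that hypersurface.

Fix $x$, and consider chains from $Z$ to $x$ and indices $m<i\leq(c+1)m$. For each such $i$ we have $\deg S_i\leq2^{c'm}$ and $N-i\geq b_{r-1}c'm$. By induction, at most $D^N\nu_{N-i}(S_i)\leq2^{-c'm}D^N$ chains have $y_i\in S_i$. Summing over $i$ gives at most $8^{-m}D^N$ chains.

We count the other chains backwards from $x$. Given $y_i$, there are at most $D$ choices for $y_{i-1}$. If $m<i\leq(c+1)m$, then $y_i\in A$ is a smooth point of $Z_i$, so $T_{y_i}Z_i\neq T_{y_i}M$. By Lemma \ref{Ltan}, at most $D-1$ of its preimages lie in $Z_{i-1}$. The number of these chains is thus at most $(1-1/D)^{cm}D^N\leq8^{-m}D^N$. Altogether, $\nu_N(Z)\leq2\cdot8^{-m}\leq4^{-m}$.
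\end{proof}

\begin{proof}[Proof of Theorem \ref{ThC}]
Put $Z:=M\setminus A$. By Proposition \ref{Pdecay}, $\nu_N(Z)$ decays exponentially, so $\sum_{N>N_0}\nu_N(Z)\leq\epsilon$ for some $N_0$. Let $O$ be the complement of $\bigcup_{0\leq N\leq N_0}f_*^NZ$, a dense open set. For a closed point $x\in O$, let $s_ND^N$ be the number of chains of length $N$ with $y_0\in A$ and $y_N=x$. Each point of $A$ has exactly $D$ preimages. Hence $(s_{N-1}-s_N)D^N$ is the number of chains of length $N$ from $Z$ to $x$. This number is zero for $N\leq N_0$, and it is always at most $\nu_N(Z)D^N$. Since $s_0=1$, we get $\sharp f^{-N}(x)\geq s_ND^N\geq(1-\epsilon)D^N$.
\end{proof}

\subsection{Totally invariant subsets}

\begin{prop}\label{Pinv}
Let $Y\subseteq M$ be a closed subset with $\zeta\in Y$ and $f^{-1}(Y)=Y\cap\Dom(f)$. Then $Y=M$.
\end{prop}

\begin{proof}
We claim that if $z\in Y$ is $\iota$-spanning, then $Y$ contains the component of $M^\iota$ through $z$. The closed sets $f_*^N(Y\cap M^\iota)$ decrease, so they stabilize at some $Y'$ with $f_*Y'=Y'$. By Lemma \ref{Lsep}, $Y'$ is geometrically reduced. Since $f^{-1}(Y)\subseteq Y$, the set $Y'$ contains every $\iota$-persistent point of $Y$. In particular, it contains $z$.

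Let $y$ be the generic point of a component of $Y'$ through $z$. The preimages $E_0,\dots,E_s$ that make $z$ spanning define a point of the $(s+1)$-fold fiber product of $U^\iota$ over $M^\iota$. This product is \'etale over $M^\iota$, so that point has a generization lying over $y$. We obtain preimages $E'_0,\dots,E'_s$ of a geometric point $V$ over $y$. They are $\iota$-persistent and lie in $Y$, so they lie in $Y'$. Lemma \ref{Ltan} and semicontinuity give
\[
\dim\overline{\{y\}}=\dim T_VY'\geq\dim\Sigma(E'_0,\dots,E'_s)\geq\dim T_VM^\iota .
\]
This proves the claim.

If $g\geq3$, we conclude by Proposition \ref{Pspan}. If $g=2$, that proposition shows that $Y$ contains the component of $M^j$ through $\zeta$. This component contains the image of the stable locus of $B_0$. We conclude by Proposition \ref{Ptwo} and the claim for $\iota=\mathrm{id}$.
\end{proof}

\section{The degree of the moduli stack of dormant opers}\label{S5}

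It remains to connect $\Op_1$ to the open set of Theorem \ref{ThC} by \'etale steps. We do this with symmetric powers of a tower of rank $2$ opers, and then treat rank four.

\subsection{A tower of dormant opers}
The bundles in the next lemma are those of \cite{Gie}. The estimate in its proof is in the spirit of \cite{Fal}.

\begin{lemma}\label{Lmum}
There are a smooth curve $C$ of genus $g$ over $K_0:=k(\!(t)\!)$ and rank $2$ bundles $E_N$ on $C^{(N)}$ $(N\geq0)$ such that $F^*E_{N+1}=E_N$, the canonical connection makes $E_0$ an oper, and
\[
F^*:H^1(\ad\Sym^{m-1}E_{N+1})\to H^1(\ad\Sym^{m-1}E_N)
\]
is bijective for all $N\geq1$ and $1<m<p$.
\end{lemma}

\begin{proof}
We use standard facts about Mumford curves (cf.~\cite{GP}). Let $\Gamma\subseteq\SL_2(K_0)$ lift a Schottky group of rank $g$, let $\mcH\subseteq\mathbb{P}^1$ be its domain of discontinuity, and put $C:=\mcH/\Gamma$. Define $E_N:=(\mcH^{(N)}\times K_0^2)/\Gamma$, where $\Gamma$ acts on $K_0^2$ in the same way for every $N$. Then $F^*E_{N+1}=E_N$, and the tautological line bundle on $\mathbb{P}^1$ makes $E_0$ an oper.

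Let $W$ be the space of trace-free endomorphisms of $\Sym^{m-1}K_0^2$. There are natural maps
\[
H^1(\Gamma,W)\to H^1(\ad\Sym^{m-1}E_N),
\]
compatible with $F^*$. The source has dimension at least $(g-1)\dim W$. For $N\geq1$ the target has exactly this dimension, as $\Sym^{m-1}E_N$ is stable. So it suffices to prove that these maps are injective for $N\geq1$. A class in the kernel has the form $\gamma\mapsto\gamma\varphi-\varphi$, with $\varphi:\mcH^{(N)}\to W$ analytic. Pulling back to $\mcH$, we must show the following: if $\varphi:\mcH\to W$ is analytic, $d\varphi=0$, and every $\gamma\varphi-\varphi$ is constant, then $\varphi$ is constant.

Consider the smallest $\Gamma$-stable subtree of the Bruhat--Tits tree. It has finitely many $\Gamma$-orbits of vertices. Each vertex $v$ is a class of lattices and so defines a norm $|\cdot|_v$ on $W$. For adjacent vertices we have $|\cdot|_{v'}\geq|t|^{m-1}|\cdot|_v$. Let $\mcH_v\subseteq\mcH$ be the complement in $\mathbb{P}^1$ of the open residue discs given by the edges of the subtree at $v$. Put
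\[
h(v):=\inf_{w\in W}\ \sup_{\mcH_v}|\varphi-w|_v .
\]
The function $h$ is $\Gamma$-invariant, so it attains its maximum at some $v$.

Suppose that $h(v)>0$. For each edge $(v,v')$, choose a coordinate $z$ in which $v$ and $v'$ are the discs $|z|\leq1$ and $|z|\leq|t|$. Expand $\varphi=\sum a_iz^i$ on $|t|<|z|<1$. By the Mittag-Leffler decomposition on $\mcH_v$, we have $h(v)=|a_i|_v$ for some edge and some $i<0$. Since $d\varphi=0$, this $i$ is divisible by $p$. Therefore
\[
h(v')\geq|a_i|_{v'}|t|^{i}\geq|t|^{m-1-p}\,h(v)>h(v),
\]
a contradiction. Hence $h=0$ and $\varphi$ is constant.
\end{proof}

\begin{prop}\label{Ptower}
For a suitable $\Theta$, there are rank $2$ bundles $E_N$ on $X^{(N)}$ $(N\geq1)$, defined over $K$, such that $F^*E_{N+1}=E_N$, the bundle $F^*E_1$ is an oper, and the following assertions hold.
\begin{itemize}
\item[(i)] For $N\geq2$, the Verschiebung maps in ranks $2$ and $n$ are \'etale at $E_N$ and $\Sym^{n-1}E_N$, respectively.
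\item[(ii)] The map $\beta_N:H^1(\ad E_N)\to H^1(\mcH om(\Theta,\Theta^{-1}))=H^1(\mcT_X)$, given by pull-back to $X$ and projection, is bijective.
\item[(iii)] The points $e_N\in SU^2_X$ corresponding to the $E_N$ are Zariski dense.
\end{itemize}
\end{prop}

\begin{proof}
For each $N$, consider the stack of smooth curves with a theta characteristic and a tower $E_1,\dots,E_N$ as above satisfying (i). It is nonempty by Lemma \ref{Lmum}. It is \'etale over the stack of dormant $\PGL_2$-opers of level $1$, hence flat and generically \'etale over $\mcM_g$. So its fiber over $X$ is a nonempty finite set of $K$-rational points. The inverse limit of these sets is nonempty, which gives a tower satisfying (i).

Assertion (ii) is a form of \cite[Theorem 4.5]{KW}; we give the argument in the form needed for (iii). Let $\delta$ and $\mu$ be as in the proof of Lemma \ref{Ltan}. The base change $E_{N,\delta}$ is a deformation of $E_N$ on the constant deformation of $X^{(N)}$, so it has a class $\kappa(\delta)\in H^1(\ad E_N)$. Its pull-back to $X_\delta$ is glued by $1+\varepsilon(\nabla(\mu_{ab})+\kappa_{ab})$, where $\nabla$ is the oper connection and $(\kappa_{ab})$ is the pull-back of a cocycle for $\kappa(\delta)$. This pull-back contains the line subbundle $\Theta_\delta$. Hence the obstruction $\mu+\beta_N(\kappa(\delta))$ to deforming the subbundle $\Theta$ vanishes. Both cohomology groups in (ii) have dimension $3g-3$, so $\beta_N$ and $\kappa$ are bijective.

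The closures of the sets $\{e_N\mid N\geq m\}$ stabilize at a closed set $Z$ with $f_*Z=Z$, where $f$ is now taken in rank $2$. By Lemma \ref{Lsep}, $Z$ is geometrically reduced, so some $e_N$ is a smooth point of $Z$. Since $E_N\in Z^{(N)}(K)$ and $Z^{(N)}_\delta$ is constant, every $\kappa(\delta)$ is tangent to $Z^{(N)}$. Thus $\dim Z=3g-3$, which proves (iii).
\end{proof}

\subsection{The asymptotic formula}\label{SSA}

\begin{proof}[Proof of Theorem \ref{ThA}]
Monotonicity and the upper bound follow from \eqref{upper}. Let $x_N\in M$ be the point corresponding to $\Sym^{n-1}E_N$. By Proposition \ref{Ptower}, (i), we have $x_{N+1}\in\Dom(f)$ and $f(x_{N+1})=x_N$. Since $\Op_1$ is finite, every element of $f^{-(N-1)}(x_1)$ is an isolated point of $\Op_N$. These sets are nonempty, so it suffices to bound their size below by a positive multiple of $D^N$ for large $N$.

The point $\zeta$ is a generization of $x_2$, so it lies in $\Dom(f)$. As symmetric powers commute with Frobenius pull-back, $f(\zeta)=\zeta$. Since $f$ is continuous and open, the closure of $\bigcup_mf^{-m}(\zeta)$ satisfies the hypotheses of Proposition \ref{Pinv}. It is therefore equal to $M$.

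Let $O$ be the open set of Theorem \ref{ThC} for $\epsilon=1/2$. For some $m$, the open set $f^m(O\cap\Dom(f^m))$ contains $\zeta$. By Proposition \ref{Ptower}, (iii), it contains some $x_a$. Hence there is a closed point $x\in O$ with $f^{m+a-1}(x)=x_1$. For $N\geq m+a$ we obtain
\[
\sharp f^{-(N-1)}(x_1)\geq\sharp f^{-(N-m-a)}(x)\geq\tfrac12D^{N-m-a}.\qedhere
\]
\end{proof}

\subsection{Failure of the exact formula in rank four}\label{SSB}
Let $n=4$, and work over $\Kb$.

\begin{prop}\label{Psymp}
No stable symplectic bundle of rank $4$ lies in $M^{\mathrm{fin}}$.
\end{prop}

\begin{proof}
Call $V$ {\bf special} if there is an exact sequence
\[
0\to W\to V\to W\otimes\Omega\to0
\]
with $W$ of rank $2$ and $\det W\cong\Omega^{-1}$. The stack of such extensions is irreducible, and so is the stack of symplectic bundles. Since $M^{\mathrm{fin}}$ is open, it suffices to show that a general special bundle is not in $M^{\mathrm{fin}}$ and that a general symplectic bundle is special.

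Let $E'$ be a general $\SL_2$-bundle on $X^{(1)}$, and put $G:=E_1\otimes E'$ and $W:=\Theta^{-1}\otimes F^*E'$. As the rank $2$ Verschiebung is dominant, $W$ is general among bundles with determinant $\Omega^{-1}$. The bundle $F^*G$ has subbundle $W\otimes\Omega$ and quotient $W$, so it is unstable. On the other hand, $G$ is semistable and
\[
H^1(\ad G)\to H^1(\mcH om(W\otimes\Omega,W))
\]
is surjective. Indeed, both conditions are open in $E'$, and both hold for trivial $E'$ by Proposition \ref{Ptower}, (ii).

Given a class $e$ in the target, choose a deformation $\mathcal{G}$ of $G$ over $\Kb[\![t]\!]$ whose first-order class maps to $e$. Perform the elementary transformation of Langton \cite{Lan}, replacing $F^*\mathcal{G}$ by the kernel of $F^*\mathcal{G}\to F^*G\to W$. The transition matrices $\left(\begin{smallmatrix}a&b\\tc&d\end{smallmatrix}\right)$ become $\left(\begin{smallmatrix}a&tb\\c&d\end{smallmatrix}\right)$, so the new closed fiber is the special bundle $V$ with extension class $e$.

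Suppose that $V\in M^{\mathrm{fin}}$. By finiteness, the generic fiber of $\mathcal{G}$ specializes to a point of $\Dom(\Ver)$. The moduli space of semistable bundles is separated, so this point is $G$. This contradicts the instability of $F^*G$.

Now let $V$ be a general symplectic bundle. The primitive part of $\bigwedge^2V$ is an orthogonal bundle of rank $5$, and its twist by $\Omega$ has at least $5(g-1)$ independent sections. Isotropy of a section imposes $h^0(\Omega^{\otimes2})=3(g-1)$ equations. So the nonzero isotropic sections, up to scalars, form a variety of dimension at least $2g-3$. (They are nilpotent Higgs fields on $V$.) They correspond to pairs $(W,\Delta)$ consisting of a Lagrangian subbundle $W\subseteq V$ and an effective divisor $\Delta$ with $\det W\cong\Omega^{-1}(\Delta)$. The stack of triples $(V,W,\Delta)$ with $\deg\Delta=m$ has dimension
\[
m+\bigl(3(g-1)-1\bigr)-\chi(\Sym^2W)=12(g-1)-1-2m,
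\]
whereas the stack of symplectic bundles has dimension $10(g-1)$. For general $V$, the pairs with $m>0$ thus have dimension less than $2g-3$. Hence there is a pair with $\Delta=0$. For it, $V/W\cong W^\vee\cong W\otimes\Omega$, so $V$ is special.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
The bundle $\Sym^3E_N$ is stable and symplectic, and it is an isolated point of $\Op_N$ (cf. Section \ref{SSA}). By Proposition \ref{Psymp}, $\ell(\Sym^3E_N)<D$. Hence the inequality in \eqref{upper} is strict.
\end{proof}

\end{document}
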